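\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\For}{\operatorname{For}}

\begin{document}
\title{A short proof of the absence of percolation in a line-segment lilypond model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Hirsch's theorem that the lilypond model of axis-parallel line segments grown from a planar Poisson process percolates neither forward nor backward. By the Mecke formula, the quadruples of additional points that would divert a given path into a four-cycle form a set of finite expected volume. Two union bounds show that for an infinite path this volume would be infinite. The proof needs no stabilization, shielding condition, sprinkling or multi-scale analysis.
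\end{abstract}

\maketitle

\section{Introduction}
\label{intSec}

In the lilypond model of H\"aggstr\"om and Meester~\cite{HM}, disks grow at unit speed around the points of a Poisson process, and each freezes at its first contact with another. All the resulting clusters are finite; see~\cite{DL,HM,LP13} for this and finer results. Daley, Ebert and Last~\cite{DEL} replaced the disks by line segments. In one of their models a collision stops only the segment that runs into the other, and they conjectured that the clusters are again finite. We consider the variant in which each segment grows from one end, in a direction chosen uniformly among $\pm e_1,\pm e_2$.

An edge from every segment to the one that stops it defines a directed graph of out-degree $1$. Hirsch~\cite{Hirsch} proved that this graph percolates neither forward nor backward. The backward statement follows from the forward one by mass transport, so the problem is to show that every directed path ends in a cycle.

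Hirsch does so by sprinkling small four-cycles into the configuration. He controls their effect through stabilization, continuity and shielding properties, a uniform stopping condition and a comparison with Bernoulli percolation. Coupier, Dereudre and Le~Stum~\cite{CDL,CDL2}, who treat isotropic directions, replaced sprinkling by a counting argument. A small loop inserted along a path captures it without disturbing its past, and by mass transport a path cannot offer infinitely many uniformly good places for such a loop. To show that an infinite path would offer them, they verify a shield assumption, which is a strong form of stabilization. Coupier, Dereudre and Gou\'er\'e~\cite{CDG} extended the result to general continuous paths. They dispense with shields by means of an auxiliary model and a multi-scale analysis.

All these proofs fix the size of the loop and then control the whole infinite path. For this they must certify from local information that there is room for a loop, although the length of a segment can depend on arbitrarily distant points. Our observation is that this step can be omitted if the loop is allowed to shrink as the piece of path under consideration grows. We follow the path through $m$ squares of side length of order $s$. As long as $m$ is polynomial in $s$, a union bound shows that \emph{every} segment within reach is shorter than $s$. There is then room for a loop of size $\eps=s^{-4}$ wherever the nearby Poisson points have coordinates more than $\eps$ apart. This condition does not refer to the growth process at all, and a Peierls bound shows that it holds in at least half of the $m$ squares. The capturing loops therefore have volume at least of order $m\eps^8$, which is unbounded for $m=s^{33}$. But by the Mecke formula their expected volume is at most $4$.

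The choice of scales, which removes the need for localization, is the contribution of this note. The other ingredients have precedents. Four-cycles, the separation of coordinates and the use of isolated points as obstacles appear in~\cite{Hirsch}. Placing the loop in the free space just before the tip of a segment is taken from~\cite{CDG,CDL}, and our inequality~\eqref{budget} is a compact form of the counting argument of~\cite{CDL}. The construction of the model and the backward statement follow standard lines~\cite{DEL,DL,Hirsch}. The only result that we use without proof is the Mecke formula.

Section~\ref{defSec} defines the model and states the theorem. Section~\ref{backSec} deals with backward percolation and states three auxiliary results, from which Section~\ref{forSec} deduces the absence of forward percolation. Section~\ref{auxSec} contains the remaining proofs, and Section~\ref{extSec} comments on the scope of the method.

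\section{Model definition and main result}
\label{defSec}

Put $\M=\{\pm e_1,\pm e_2\}$ and let $\mu$ be the product of Lebesgue measure on $\R^2$ and the uniform distribution on $\M$. Let $X$ be a Poisson process on $\R^2\times\M$ with intensity measure $\mu$. A point $x=(\xi,v)$ has \emph{germ} $\xi=(\xi^{(1)},\xi^{(2)})$ and \emph{direction} $v$. We write $|\cdot|$ for the maximum norm, $o$ for the origin, and $Q_r(\xi)=\xi+(-r/2,r/2)^2$ for the open square of side length $r$ centered at $\xi$. In unions, a tuple is identified with the set of its entries.

The Mecke formula~\cite[Theorem~4.4]{LP} states that for $k\ge1$ and measurable $g\ge0$,
\begin{equation}
\label{mecke}
\E\sum_{D}g(D,X)=\E\int g(D,X\cup D)\,\mu^k(\dd D),
\end{equation}
where the sum runs over all $k$-tuples of distinct points of $X$.

\begin{definition}
A locally finite set $\varphi\subset\R^2\times\M$ is \emph{admissible} if no two of its points have germs on a common horizontal, vertical or diagonal line, and if it has no \emph{descending chain}, that is, no infinite sequence of distinct germs $\xi_0,\xi_1,\ldots$ with $|\xi_{i+1}-\xi_i|$ strictly decreasing.
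\end{definition}

Adding finitely many points cannot create a descending chain, since a tail of the chain would avoid them. The following standard fact defines the model, as in~\cite{Hirsch}. For completeness, we prove it in Section~\ref{exSec}.

\begin{proposition}
\label{exProp}
Almost surely, $X$ is admissible. For every admissible $\varphi$ there is a unique function $f=f_\varphi:\varphi\to(0,\infty]$ such that the half-open segments $I(x)=\{\xi+tv:0\le t<f(x)\}$, $x=(\xi,v)\in\varphi$, have the following properties.
\begin{enumerate}
\item[(H)] They are pairwise disjoint.
\item[(S)] If $f(x)<\infty$, then there is $y=(\eta,w)\in\varphi$ such that the tip $\xi+f(x)v$ lies in $I(y)$, at distance less than $f(x)$ from $\eta$.
\end{enumerate}
\end{proposition}

By uniqueness, the model commutes with translations and quarter turns. The point $y$ in (S) is unique by (H). It is called the \emph{stopping neighbor} of $x$ and is denoted by $h(\varphi,x)$. By admissibility its direction is perpendicular to that of $x$, so that
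\begin{equation}
\label{step}
|\eta-\xi|=f(x).
\end{equation}
If $f(x)=\infty$, we put $h(\varphi,x)=x$. By Proposition~\ref{lenProp} below, almost surely this case does not occur in $X$.

The \emph{forward set} $\For(\varphi,x)$ consists of $x$ and its iterates under $h(\varphi,\cdot)$. A \emph{cycle} is a tuple $(d_1,\ldots,d_k)$ of distinct points with $h(\varphi,d_i)=d_{i+1}$, indices being read modulo $k$. A forward set is finite if and only if it contains a cycle, which is then unique up to cyclic shifts.

\begin{theorem}[Hirsch~\cite{Hirsch}]
\label{mainThm}
Almost surely, for every $x\in X$,
\begin{enumerate}
\item the set $\For(X,x)$ is finite, and
\item the set $\{y\in X:x\in\For(X,y)\}$ is finite.
\end{enumerate}
\end{theorem}

\section{Absence of backward percolation and auxiliary results}
\label{backSec}

We first recall the mass-transport argument that reduces the theorem to its first part.

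\begin{proof}[Proof of part (2) of Theorem~\ref{mainThm}, assuming part (1)]
Let $\rho(x)$ be the lexicographically smallest germ of the cycle in $\For(X,x)$. For $z,z'\in\Z^2$, let $N(z,z')$ count the points $x\in X$ with germ in $Q_1(z)$ and $\rho(x)\in Q_1(z')$. By stationarity,
\[
\E\sum_{z\in\Z^2}N(z,z')=\E\sum_{z\in\Z^2}N(o,z'-z)\le1 .
\]
Almost surely, every germ lies in one of the squares $Q_1(z)$. Hence, almost surely, $\rho$ takes each value only finitely often. This proves the claim, because $x\in\For(X,y)$ implies $\rho(y)=\rho(x)$.
\end{proof}

Part (1) rests on three auxiliary results. The first says that long segments are rare.

\begin{proposition}
\label{lenProp}
There are constants $c,C>0$ such that for all $r,s\ge1$, the probability that some segment of length at least $s$ meets $Q_r(o)$ is at most $Cr^2e^{-cs}$.
\end{proposition}

The second concerns only the positions of the germs. Let $s,\eps>0$. A square is \emph{$\eps$-separated} if any two distinct germs in it differ by more than $\eps$ in each coordinate. A site $z\in\Z^2$ is \emph{good} if $Q_{5s}(sz)$ is $\eps$-separated in $X$, and \emph{bad} otherwise. An \emph{$m$-string} is a sequence $z_0=o,z_1,\ldots,z_m$ in $\Z^2$ with $|z_j-z_{j-1}|=5$ for $1\le j\le m$ and $|z_i-z_j|\ge5$ for $i\ne j$.

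\begin{proposition}
\label{sepProp}
There is a constant $C'>0$ such that for all $s,\eps>0$ and $m\ge1$, the probability that some $m$-string has more than $m/2$ bad sites among $z_1,\ldots,z_m$ is at most $(C's^3\eps)^{m/2}$.
\end{proposition}

The third is deterministic. It allows us to redirect one edge of the graph into a new cycle while keeping all the other edges.

\begin{proposition}
\label{trapProp}
Let $\varphi$ be admissible, $x=(\xi,v)\in\varphi$ and $s,\eps>0$. Suppose that every segment meeting $Q_{2s}(\xi)$ is shorter than $s$, and that $Q_{4s}(\xi)$ is $\eps$-separated. Then there is a set $T(x)$ of quadruples of points outside $\varphi$, with $\mu^4(T(x))=(\eps/28)^8$, such that for every $D\in T(x)$,
\begin{enumerate}
\item[(a)] $\varphi\cup D$ is admissible and $D$ is a cycle in it,
\item[(b)] $h(\varphi\cup D,x)\in D$, and $h(\varphi\cup D,x')=h(\varphi,x')$ for all $x'\in\varphi\setminus\{x\}$.
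\end{enumerate}
\end{proposition}

By (b), $x$ is the only point of $\varphi$ stopped by a member of $D$. Hence the sets $T(x)$ belonging to different points $x$ are disjoint.

\section{Absence of forward percolation}
\label{forSec}

\begin{proof}[Proof of part (1) of Theorem~\ref{mainThm}]
Let $A$ be the event that some point of $X$ with germ in $Q_1(o)$ has an infinite forward set. By stationarity, it is enough to show that $\PP(A)=0$.

For a quadruple $D$, put $g(D,\varphi)=1$ if $\varphi$ is admissible and $D$ is a cycle of $\varphi$ contained in the forward set of some point with germ in $Q_1(o)$. Otherwise put $g(D,\varphi)=0$. Define
\[
W=\int g(D,X\cup D)\,\mu^4(\dd D).
\]
A forward set contains at most one cycle up to cyclic shifts, and the expected number of germs in $Q_1(o)$ is $1$. So~\eqref{mecke} gives
\begin{equation}
\label{budget}
\E W=\E\sum_Dg(D,X)\le4 .
\end{equation}

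Now let $s$ be a positive integer, and put $\eps=s^{-4}$ and $m=s^{33}$. Let $G_s$ be the event that all segments meeting $Q_{20ms}(o)$ are shorter than $s$ and that every $m$-string has at least $m/2$ good sites among $z_1,\ldots,z_m$. By Propositions~\ref{lenProp} and~\ref{sepProp}, $\PP(G_s)\to1$ as $s\to\infty$. We claim that
\begin{equation}
\label{lower}
W\ge\frac m2\Big(\frac{\eps}{28}\Big)^8\qquad\text{on }A\cap G_s .
\end{equation}
Since $m\eps^8=s$, the claim and~\eqref{budget} yield $\PP(A)\le\PP(G_s^c)+8\cdot28^8/s$ by Markov's inequality. Letting $s\to\infty$ then gives $\PP(A)=0$.

To prove~\eqref{lower}, take distinct points $x_n=(\xi_n,v_n)$, $n\ge0$, with $\xi_0\in Q_1(o)$ and $x_{n+1}=h(X,x_n)$. Choose sites $u_n\in\Z^2$ with $|\xi_n-su_n|\le s/2$ and $u_0=o$. By local finiteness, $|u_n|\to\infty$. If $|u_n|\le5m$, then $Q_{2s}(\xi_n)\subset Q_{20ms}(o)$, so all segments meeting $Q_{2s}(\xi_n)$ are shorter than $s$. In that case $|\xi_{n+1}-\xi_n|<s$ by~\eqref{step}, and hence $|u_{n+1}-u_n|\le1$.

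We extract a string from $(u_n)$ by last exits. Put $n_0=0$ and $z_0=o$, and for $0\le j<m$ let
\[
n_{j+1}=1+\max\{n:|u_n-z_j|\le4\},\qquad z_{j+1}=u_{n_{j+1}} .
\]
The times $n_j$ increase strictly, and from time $n_{j+1}$ on the walk keeps distance at least $5$ from $z_j$. By induction $|z_j|\le5j$, so the step leading to $z_{j+1}$ has size $1$, and $|z_{j+1}-z_j|=5$. Thus $z_0,\ldots,z_m$ is an $m$-string, and at least $m/2$ of its sites are good.

If $z_j$ is good, then Proposition~\ref{trapProp} applies to $x_{n_j}$, because $Q_{4s}(\xi_{n_j})\subset Q_{5s}(sz_j)$. For $D\in T(x_{n_j})$, the path of $x_0$ in $X\cup D$ runs through $x_0,\ldots,x_{n_j}$ and then enters the cycle $D$. Hence $g(D,X\cup D)=1$. The sets $T(x_{n_j})$ are disjoint and each has measure $(\eps/28)^8$, which proves~\eqref{lower}.
\end{proof}

\section{Proofs of the auxiliary results}
\label{auxSec}

\subsection{Proof of Proposition~\ref{lenProp}}
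We first bound the length of the segment of a fixed point $x$ in the almost surely admissible configuration $X\cup\{x\}$. By symmetry, assume that $x=(o,e_1)$. For $j\ge1$, let $E_j$ be the event that $Q_4(4je_1)$ contains exactly one germ $\eta$, that $\eta\in(4j-1,4j+1)\times(-1,0)$, and that its direction is $e_2$. These events are independent and have a common probability $p>0$.

On $E_j$, all other germs are at distance at least $1$ from $\eta$. By~\eqref{step}, the segment starting at $\eta$ has length at least $1$, so it contains $(\eta^{(1)},0)$. Now (H) forces $f_{X\cup\{x\}}(x)<4j+1$. Therefore $\PP(f_{X\cup\{x\}}(x)\ge4k+1)\le(1-p)^k$ for all $k\ge1$, and there are $c,C_0>0$ with
\[
\PP\big(f_{X\cup\{x\}}(x)\ge t\big)\le C_0e^{-2ct}\qquad\text{for all }t\ge0 .
\]

Let $\Delta(\xi)$ be the distance from $\xi$ to $Q_r(o)$. If a segment with germ $\xi$ meets $Q_r(o)$ and has length at least $s$, then its length is at least $(s+\Delta(\xi))/2$. By~\eqref{mecke}, the expected number of such segments is at most $C_0e^{-cs}\int_{\R^2}e^{-c\Delta(\xi)}\,\dd\xi\le Cr^2e^{-cs}$. \qed

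\subsection{Proof of Proposition~\ref{sepProp}}
Let $q$ be the probability that a given site is bad. It is at most the expected number of unordered pairs of germs in $Q_{5s}(o)$ that differ by at most $\eps$ in some coordinate. Hence
\[
q\le\tfrac12\cdot25s^2\cdot20s\eps=250s^3\eps .
\]
The squares $Q_{5s}(sz_j)$ along a string are disjoint, so its sites are bad independently. There are at most $40^m$ strings and $2^m$ subsets of $\{1,\ldots,m\}$. The probability in question is therefore at most $80^mq^{m/2}$, and we may take $C'=250\cdot80^2$. \qed

\subsection{Proof of Proposition~\ref{trapProp}}
After a rotation, we may assume that $v=e_1$. Put $\delta=\eps/7$. By assumption $f(x)<s$, so $x$ has a stopping neighbor, whose germ $\eta$ lies in $Q_{2s}(\xi)$ by~\eqref{step}. The tip of $x$ is $(\eta^{(1)},\xi^{(2)})$, and separation gives $f(x)=\eta^{(1)}-\xi^{(1)}>7\delta$. Consider the open square just before the tip,
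\[
K=\big(\eta^{(1)}-6\delta,\eta^{(1)}\big)\times\big(\xi^{(2)}-3\delta,\xi^{(2)}+3\delta\big)\subset Q_{2s}(\xi).
\]
No segment other than $I(x)$ meets $K$. Indeed, such a segment would be shorter than $s$, so its germ $\zeta$ would lie in $Q_{4s}(\xi)$. If the segment were horizontal, then $|\zeta^{(2)}-\xi^{(2)}|<3\delta$. If it were vertical, then $0<\eta^{(1)}-\zeta^{(1)}<6\delta$. Both contradict separation.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.6,font=\small,>=stealth]
\fill[black!7] (-3,-3) rectangle (3,3);
\node at (-2.5,2.5) {$K$};
\draw[->,thick] (-6,0)--(-1,0);
\draw[dotted,thick] (-1,0)--(3,0);
\fill (-6,0) circle (3pt) node[left] {$\xi$};
\draw[->,thick] (3,-3.6)--(3,3.6);
\fill (3,-3.6) circle (3pt) node[right] {$\eta$};
\draw[->,red,thick] (-2,-1)--(1,-1);
\draw[->,red,thick] (1,-2)--(1,1);
\draw[->,red,thick] (2,1)--(-1,1);
\draw[->,red,thick] (-1,2)--(-1,-1);
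\fill[red] (-2,-1) circle (3pt) node[below] {$d_1$};
\fill[red] (1,-2) circle (3pt) node[right] {$d_2$};
\fill[red] (2,1) circle (3pt) node[above] {$d_3$};
\fill[red] (-1,2) circle (3pt) node[right] {$d_4$};
\end{tikzpicture}
\caption{Inserting a cycle. Only the dotted part of $I(x)$ is lost.}
\label{trapFig}
\end{figure}

From now on, take the center of $K$ as the origin and $\delta$ as the unit of length. Then $K=(-3,3)^2$, and $I(x)$ runs along the horizontal axis from a point to the left of $(-4,0)$ up to $(3,0)$. Let $T(x)$ consist of the quadruples $D=(d_1,d_2,d_3,d_4)$ with directions $e_1,e_2,-e_1,-e_2$ whose germs are at distance less than $1/4$ from
\[
(-2,-1),\qquad(1,-2),\qquad(2,1),\qquad(-1,2),
\]
respectively; see Figure~\ref{trapFig}. We discard the null set of those $D$ in which a new germ shares a horizontal, vertical or diagonal line with another germ, old or new. Then $\varphi\cup D$ is admissible for all $D\in T(x)$, and in the original units $\mu^4(T(x))=(\delta^2/16)^4=(\eps/28)^8$.

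Fix $D\in T(x)$. Let the segment of $d_i$ end on the line of $d_{i+1}$, where $d_5=d_1$. Let the segment of $x$ end on the line of $d_4$, and leave all other segments unchanged. By the uniqueness in Proposition~\ref{exProp}, it suffices to check that this system satisfies (H) and (S), with the stopping neighbors asserted in (a) and (b).

The four new segments lie in $K$. Being half-open, they are disjoint from each other and from the shortened segment of $x$. All other segments avoid $K$. So (H) holds.

For (S), note that the rays of $d_i$ and $d_{i+1}$ cross at distance more than $5/2$ from the germ of $d_i$ and less than $3/2$ from the germ of $d_{i+1}$. So all four new segments are longer than $5/2$, and $d_{i+1}$ stops $d_i$. The rays of $x$ and $d_4$ cross at distance more than $11/4$ from $\xi$ and less than $9/4$ from the germ of $d_4$, so $d_4$ stops $x$. Finally, the part removed from $I(x)$ lies in the open set $K$, which contains no tip of a segment of $\varphi\setminus\{x\}$. Hence all points of $\varphi\setminus\{x\}$ keep their stopping neighbors. \qed

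\subsection{Proof of Proposition~\ref{exProp}}
\label{exSec}
Almost surely, no two germs of $X$ share a horizontal, vertical or diagonal line. By~\eqref{mecke} and symmetry in the increments, the expected number of sequences of distinct germs $\xi_0,\ldots,\xi_n$ with $\xi_0\in Q_r(o)$ and $r>|\xi_1-\xi_0|>\cdots>|\xi_n-\xi_{n-1}|$ is $r^2(4r^2)^n/n!$. For every $r$ this tends to $0$ as $n\to\infty$, so $X$ is almost surely admissible.

Let $\varphi$ be admissible. For $x=(\xi,v)$ and $y=(\eta,w)$ in $\varphi$, write $x\rightsquigarrow y$ if $\xi+av=\eta+bw$ for some $0<b<a$. We denote these numbers by $a(x,y)$ and $b(x,y)$, and note that $a(x,y)=|\xi-\eta|$. If the rays of two distinct points $x$ and $y$ meet, then $x\rightsquigarrow y$ or $y\rightsquigarrow x$. Consequently, (H) and (S) together are equivalent to
\begin{equation}
\label{fixed}
f(x)=\min\{a(x,y):x\rightsquigarrow y,\ f(y)>b(x,y)\}\qquad\text{for all }x\in\varphi,
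\end{equation}
where $\min\emptyset=\infty$. Given a solution, call a pair $x\rightsquigarrow y$ \emph{effective} if $f(y)>b(x,y)$. This labeling determines $f$, and it obeys the following rule: the pair $x\rightsquigarrow y$ is effective if and only if there is no effective pair $y\rightsquigarrow y'$ with $a(y,y')\le b(x,y)$. Conversely, any labeling that obeys the rule yields the solution $f(x)=\min\{a(x,y):x\rightsquigarrow y\text{ effective}\}$ of~\eqref{fixed}.

The rule refers each pair to finitely many pairs with a smaller value of $a$. An infinite regress would give a walk on the germs with strictly decreasing step lengths. By local finiteness, this walk would visit each germ only finitely often, and erasing its loops would leave a descending chain. So the recursion terminates, and exactly one labeling obeys the rule. As each label results from a finite recursion, the construction is also measurable. \qed

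\section{Possible extensions}
\label{extSec}

If the four directions have arbitrary positive probabilities, the same proof applies. Only the constants in Propositions~\ref{lenProp} and~\ref{trapProp} change.

The argument also gives a rate. Let $A_R$ be the event that some path starting in $Q_1(o)$ reaches a germ outside $Q_R(o)$. If $R\ge20ms$, then the proof of~\eqref{lower} works on $A_R\cap G_s$, for any $s\ge1$, $\eps>0$ and $m\ge1$, with the walk $(u_n)$ stopped when it first reaches distance $5m$ from the origin. Taking $s=(3/c)\log R$, $\eps=1/(4C's^3)$ and $m=\lfloor R/(20s)\rfloor$, we obtain
\[
\PP(A_R)=O\big((\log R)^{25}/R\big)\qquad\text{as }R\to\infty .
\]
We do not expect this to be sharp. Hirsch~\cite{Hirsch} remarks that sprinkling can be used to obtain an exponential tail for the number of steps before a cycle is reached.

Inequality~\eqref{budget} holds for every Poisson-based graph of out-degree $1$. The lower bound~\eqref{lower}, however, uses that long segments are very rare and that the cost of a small cycle is only polynomial in its size. The method therefore does not recover the general theorem of~\cite{CDG}. For isotropic segments one would replace the separation of coordinates by a quantitative general-position condition on the nearby germs and their lines. We have not carried this out.

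\begin{thebibliography}{9}

\bibitem{CDG}
D.~Coupier, D.~Dereudre, and J.-B.~Gou\'er\'e.
\newblock Absence of percolation for infinite Poissonian systems of stopped paths.
\newblock arXiv:2409.15824, 2024.

\bibitem{CDL}
D.~Coupier, D.~Dereudre, and S.~Le~Stum.
\newblock Absence of percolation for Poisson outdegree-one graphs.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56, 2020. arXiv:1610.01938.

\bibitem{CDL2}
D.~Coupier, D.~Dereudre, and S.~Le~Stum.
\newblock Existence and percolation results for stopped germ-grain models with unbounded velocities.
\newblock arXiv:2001.08027, 2020.

\bibitem{DEL}
D.~J. Daley, S.~Ebert, and G.~Last.
\newblock Two lilypond systems of finite line-segments.
\newblock {\em Probab. Math. Statist.}, 36:221--246, 2016.

\bibitem{DL}
D.~J. Daley and G.~Last.
\newblock Descending chains, the lilypond model, and mutual-nearest-neighbour matching.
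\newblock {\em Adv. in Appl. Probab.}, 37:604--628, 2005.

\bibitem{HM}
O.~H\"aggstr\"om and R.~Meester.
\newblock Nearest neighbor and hard sphere models in continuum percolation.
\newblock {\em Random Structures Algorithms}, 9:295--315, 1996.

\bibitem{Hirsch}
C.~Hirsch.
\newblock On the absence of percolation in a line-segment based lilypond model.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52, 2016. arXiv:1301.7279.

\bibitem{LP13}
G.~Last and M.~D. Penrose.
\newblock Percolation and limit theory for the Poisson lilypond model.
\newblock {\em Random Structures Algorithms}, 42:226--249, 2013.

\bibitem{LP}
G.~Last and M.~D. Penrose.
\newblock {\em Lectures on the Poisson Process}.
\newblock Cambridge University Press, 2017.

\end{thebibliography}
\end{document}
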